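\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thr}{Theorem}[section]
\newtheorem{lem}[thr]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thr]{Definition}
\newtheorem{quest}[thr]{Question}

\theoremstyle{remark}
\newtheorem{remr}[thr]{Remark}

\numberwithin{equation}{section}

\def\Kap{rk_K}
\def\Kf{\mathbf{K}}
\def\Oo{\mathcal{O}}
\def\mm{\mathfrak{m}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\Tr{\mathcal{T}}
\def\D{\mathcal{D}}
\def\ini{\operatorname{in}}

\begin{document}

\title{What is the degree of a tropical basis of a determinantal ideal?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $4\leq r<\min\{d,n\}$, and let $a\leq b\leq c$ be the numbers $r-1$, $d-r+1$, $n-r+1$ in increasing order. We prove that the least degree of a tropical basis for the ideal of $r$-by-$r$ minors of a $d$-by-$n$ matrix lies between $2^{\Omega(ab)}$ and $(6c/b)^{2ab}$. For $n$-by-$n$ matrices and $4\leq r\leq0.99n$, it is therefore $2^{\Theta(rn)}$. We also prove that the tropical variety of every homogeneous ideal defined over $\Q$ can be read off a linear section of the tropical variety of the $4$-by-$4$ minors.
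\end{abstract}

\maketitle

\section{Introduction}

Tropical geometry replaces addition and multiplication by the operations $\min$ and $+$ on the set $\T=\R\cup\{\infty\}$, and it replaces algebraic varieties by polyhedral complexes. Equations that define a variety may fail to define the corresponding complex. The systems of equations that succeed are called tropical bases. Let us recall the definitions, for which~\cite{MS} is a general reference.

\begin{defn}
Let $w\in\R^s$ and $f\in\C[x_1,\ldots,x_s]$. We give the monomial $x^u$ the weight $\langle u,w\rangle$, and we write $\ini_w f$ for the part of $f$ of least weight. The set of all $w$ for which $\ini_wf$ is not a monomial is denoted by $\Tr(f)$. The \textit{tropical variety} $\Tr(I)$ of an ideal $I$ is the intersection of the sets $\Tr(f)$ over $f\in I$. A finite generating set $G$ of $I$ is a \textit{tropical basis} if $\Tr(I)=\bigcap_{f\in G}\Tr(f)$. The \textit{degree} of $G$ is the largest degree of its members.
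\end{defn}

Every ideal has a tropical basis, see~\cite{BJSST}. The algebraic meaning of $\Tr(I)$ is given in terms of the following field.

\begin{defn}
Let $\Kf$ be the field of series $\sum_{e\in\R}c_et^e$ with complex coefficients and well-ordered support. The least exponent of a series $x$ is denoted by $\deg x$, with $\deg0=\infty$, and $\deg$ is applied to vectors and matrices entrywise. A \textit{lift} of $A\in\T^{d\times n}$ is a matrix $F$ over $\Kf$ with $\deg F=A$. The \textit{Kapranov rank} $\Kap(A)$ is the minimum of the ranks of the lifts of $A$.
\end{defn}

\begin{thr}\label{fund}\cite[Section 3.2]{MS}
A vector $w\in\R^s$ lies in $\Tr(I)$ if and only if $I$ has a zero $x\in\Kf^s$ with $\deg x=w$.
\end{thr}

We write $I_r^{dn}$ for the ideal of $r$-by-$r$ minors of a $d$-by-$n$ matrix of variables. By Theorem~\ref{fund}, the \textit{tropical determinantal variety} $\Tr(I_r^{dn})$ consists of the real matrices of Kapranov rank below $r$. Develin, Santos, and Sturmfels~\cite{DSS} discovered that the minors do not always define it. Their work was continued by Chan, Jensen, and Rubei~\cite{CJR} and completed by Shitov.

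\begin{thr}\label{shitov}\cite{Sh}
Let $r\leq\min\{d,n\}$. The $r$-by-$r$ minors are a tropical basis of $I_r^{dn}$ precisely when $r\leq3$, when $r=\min\{d,n\}$, and when $r=4$ and $\min\{d,n\}\leq6$.
\end{thr}

For all other parameters, this theorem does not tell us what should take the place of the minors. Let $\tau(d,n,r)$ be the least degree of a tropical basis of $I_r^{dn}$. In the three cases above, it equals $r$.

\begin{quest}\label{que}
How large is $\tau(d,n,r)$ in general? In particular, does it suffice to supplement the minors with equations whose degree is polynomial in the size of the matrix?
\end{quest}

Kim and Roush~\cite{KR} proved that recognizing Kapranov rank three is NP-hard, but this does not bound $\tau$ from below. Herrmann, Jensen, Joswig, and Sturmfels~\cite{HJJS} showed that the Pl\"ucker ideals of the Grassmannians $Gr(3,n)$ have no tropical bases of bounded degree. Joswig and Schr\"oter~\cite{JS} gave a doubly exponential upper bound that applies to any homogeneous ideal. We know of no earlier superlinear lower bound for $\tau$. Our main result is the following.

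\begin{thr}\label{main}
There is an absolute constant $\gamma>0$ with the following property. Let $4\leq r<\min\{d,n\}$, and let $a\leq b\leq c$ be the numbers $r-1$, $d-r+1$, $n-r+1$ in increasing order. Then
$$2^{\gamma ab}\leq\tau(d,n,r)\leq(6c/b)^{2ab}.$$
The lower bound also holds for the degree of any universal Gr\"obner basis of $I_r^{dn}$.
\end{thr}

\begin{remr}\label{remsharp}
The two exponents agree up to a constant factor whenever $c=O(b)$. For instance,
$$\tau(n,n,r)=2^{\Theta(rn)}\quad\mbox{for}\quad 4\leq r\leq0.99n.$$
In this range, $\tau$ is bounded on both sides by fixed powers of the degree of the determinantal variety itself. Thus $\tau(n,n,3)=3$ for all $n$, while $\tau(n,n,4)$ is exponential in $n$. If $c$ is much larger than $b$, the exponents differ by a factor of order $\log(c/b)$, and we have not closed this gap. The statement on Gr\"obner bases contrasts with the case of maximal minors, which form a universal Gr\"obner basis themselves~\cite{BZ}.
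\end{remr}

The reason for the jump at $r=4$ is that the $4$-by-$4$ minors already encode all tropical varieties defined over $\Q$.

\begin{thr}\label{univ}
Let $I\subset\C[x_1,\ldots,x_s]$ be generated by polynomials with rational coefficients. There are a number $C$ and a matrix $A(w,L)$, every entry of which is one of the symbols $0,w_1,\ldots,w_s,L$, such that
$$\Kap(A(w,L))\leq3\quad\Longleftrightarrow\quad w\in\Tr(I)$$
for all positive $w_1,\ldots,w_s$ and all real $L>C\max_iw_i$.
\end{thr}

If $I$ is homogeneous, then $\Tr(I)$ is invariant under translation along $(1,\ldots,1)$, so nothing is lost by taking $w$ positive.

Several ingredients of the proofs are classical. Arithmetic by complete quadrangles is due to von Staudt. Together with generic auxiliary elements, it underlies Mn\"ev's universality theorem~\cite{Mn}, and it was applied to the Kapranov rank in~\cite{KR}. Repeated squaring in a point configuration appears in~\cite{GPS}, and quadratic weights that select one summand of a sum of low-rank matrices are used in~\cite{Dr}. The difficulty in our setting is that a tropical matrix displays the degree of \textit{every} entry. If the intermediate results of a computation are displayed, then equations of small degree can check it step by step. We therefore construct matrices that display only the input and the output. To reach the exponent $ab$, we also need a single row or column to take part in many steps of the computation.

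The plan of the paper is as follows. Section~2 reduces the lower bound to the construction of certain matrices, which we call witnesses, and gives a general upper bound. Theorem~\ref{univ} is proved in Section~3. Witnesses are constructed in Section~4, and Section~5 deduces Theorem~\ref{main}.

\smallskip

We fix some notation. The ring of series of nonnegative degree is $\Oo$, and its maximal ideal is $\mm$. A \textit{unit} is a series of degree zero. The \textit{residue} $\bar x$ of $x\in\Oo$ is its constant term. We write $x\equiv y\pmod{t^L}$ if $\deg(x-y)\geq L$. Complex parameters are called \textit{generic} if they avoid the zeros of finitely many nonzero polynomials determined by the context. For a matrix $X$ with $k$ columns and a matrix $Y$ with $k$ rows, we set
$$F(X,Y)=\begin{pmatrix}\mathbf I_k&Y\\X&XY\end{pmatrix}.$$
This matrix has rank $k$.

\section{Preliminary results}

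In this section, we give a criterion for two matrices to be indistinguishable by polynomials of small degree. We also bound the degree of a tropical basis of a prime ideal.

\subsection{Witnesses}

It is convenient to allow infinite entries. The first lemma lets us remove them later.

\begin{lem}\label{infty}
Let $A\in\T^{d\times n}$ and $\Kap(A)\geq r$. If all infinite entries of $A$ are replaced by sufficiently large real numbers, then the Kapranov rank remains at least $r$.
\end{lem}

\begin{proof}
In the polynomials of $I_r^{dn}$, substitute zero for the variables at the infinite positions. The resulting ideal has no zero whose degrees are the finite entries of $A$. By Theorem~\ref{fund}, some $f\in I_r^{dn}$ turns into a polynomial with a unique term of least weight. Each term of $f$ killed by the substitution contains a variable at an infinite position. If these variables get large weights, the initial form of $f$ is still a monomial.
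\end{proof}

We denote by $\Gamma$ the additive group $\Q\sqrt2$. Note that $\Gamma\cap\Z=\{0\}$.

\begin{defn}\label{witness}
Let $M\geq2$ be an integer. Let $A$ be a matrix over $\T$ that has a finite entry in every column and whose finite entries lie in $\Gamma\cup(\Gamma+1)\cup(\Gamma+M)$. By $A^\varepsilon$ we denote the result of adding $\varepsilon$ to all entries that lie in $\Gamma+M$. We call $A$ an \textit{$(r,M)$-witness} if $\Kap(A)<r$, while $\Kap(A^\varepsilon)\geq r$ for all sufficiently small $\varepsilon>0$.
\end{defn}

\begin{lem}\label{criterion}
If a $d$-by-$n$ $(r,M)$-witness exists, then every tropical basis and every universal Gr\"obner basis of $I_r^{dn}$ has degree at least $M$.
\end{lem}

\begin{proof}
1. Let $F$ be a lift of the witness $A$ of rank below $r$, and let $U$ be a generic complex $d$-by-$d$ matrix. For large $L\in\Gamma$, we set $A_L=\deg(F+t^LUF)$. This matrix is obtained from $A$ by replacing each infinite entry with $L$ plus the minimum of its column. So $A_L$ is real, and it belongs to $\Tr(I_r^{dn})$. We can write
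$$A_L=G_L+E+MS,$$
where $G_L$ has entries in $\Gamma$, and the $01$-matrices $E$ and $S$ do not depend on $L$.

2. Let $u,u'$ be the exponents of two monomials of degree less than $M$. The number $\langle u-u',A_L\rangle$ is an affine function of $L$, and there are finitely many pairs $u,u'$. Hence there is $\varepsilon_0>0$ such that, for all large $L$, each of these numbers is either zero or at least $\varepsilon_0$ in absolute value.

3. If $\langle u-u',A_L\rangle=0$, then $\langle u-u',E\rangle+M\langle u-u',S\rangle=0$. Since $|\langle u-u',E\rangle|<M$, we get $\langle u-u',S\rangle=0$.

4. Fix a small positive $\varepsilon<\varepsilon_0/M$, and set $A_L'=A_L+\varepsilon S$. By items 2 and 3, the weights $A_L$ and $A'_L$ order the monomials of degree less than $M$ in the same way. So every polynomial of degree less than $M$ has the same initial form at $A_L$ and at $A_L'$. On the other hand, Lemma~\ref{infty} applied to $A^\varepsilon$ shows that $A_L'\notin\Tr(I_r^{dn})$ for large $L$. Therefore no tropical basis has degree less than $M$.

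5. The initial forms of a universal Gr\"obner basis of a homogeneous ideal generate its initial ideal for every weight, see~\cite[Chapter 1]{St}. If such a basis had degree less than $M$, the initial ideals of $I_r^{dn}$ at $A_L$ and $A_L'$ would coincide. This is impossible because only the second one contains a monomial.
\end{proof}

\begin{lem}\label{pad}
Assume that a $d_0$-by-$n_0$ $(k_0+1,M)$-witness exists. If $k\geq k_0$, $d-k\geq d_0-k_0$, and $n-k\geq n_0-k_0$, then a $d$-by-$n$ $(k+1,M)$-witness exists.
\end{lem}

\begin{proof}
Repeating a row or a column changes neither $\Kap(A)$ nor $\Kap(A^\varepsilon)$. Adding a row and a column that meet in the entry $0$ and are infinite elsewhere increases both ranks by one.
\end{proof}

\subsection{An upper bound for prime ideals}

The next lemma is a routine application of Noether normalization. We include a proof for completeness.

\begin{lem}\label{upper}
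Let $I\subset\C[x_1,\ldots,x_s]$ be a homogeneous prime ideal defining a projective variety of degree $\delta$. Any finite generating set of $I$ can be extended to a tropical basis by polynomials of degree $s\delta$.
\end{lem}

\begin{proof}
1. Fix $w\notin\Tr(I)$, and let $J$ be the initial ideal of $I$ at $w$. Let $\widetilde I$ be the intersection of $\Oo[x]$ with the ideal of $\Kf[x]$ generated by the polynomials $f(t^{w_1}x_1,\ldots,t^{w_s}x_s)$, $f\in I$. Since $\C$ is algebraically closed, $R=\Oo[x]/\widetilde I$ is a graded domain. Each graded component of $I$ has a basis whose initial forms are a basis of the corresponding component of $J$. After the substitution and division by suitable powers of $t$, it becomes an $\Oo$-basis of a component of $\widetilde I$. Hence $R/\mm R=\C[x]/J$, and $I$ and $J$ have the same Hilbert function.

2. Choose linear forms $\ell=(\ell_1,\ldots,\ell_m)$ that are a system of parameters for $\C[x]/J$. By Nakayama's lemma, all graded components of $R$ of large degree lie in the ideal $(\ell)$. So $R$ is a finite module over $\Oo[\ell]$. Thus $\Kf[\ell]$ is a Noether normalization of $R\otimes\Kf$, and the fraction field of $R$ has degree $\delta$ over $\Kf(\ell)$.

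3. Set $g=x_1\cdots x_s$. Since $J$ contains a monomial, some power of $g$ lies in $\mm R$. Hence $t^{-\eta}g$ is integral over $\Oo[\ell]$ for some $\eta>0$. The ring $\Oo[\ell]$ is integrally closed, so it contains the coefficients of the minimal polynomial of $t^{-\eta}g$ over $\Kf(\ell)$. This polynomial has degree at most $\delta$, and it follows that $g^\delta\in\mm R$.

4. We get $g^\delta\in J$, so $g^\delta=\ini_wf$ for some $f\in I$ of degree $s\delta$. The set $\Tr(f)$ depends only on the support of $f$, so finitely many such $f$ exclude all $w\notin\Tr(I)$.
\end{proof}

\section{Every tropical variety over $\Q$ occurs in rank three}

In this section, we prove Theorem~\ref{univ}. We first express arithmetic by points and lines. Then we rewrite any system of equations in such a way that its intermediate values have no effect on the degrees of the entries.

\subsection{Diagrams and drawings}

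\begin{defn}
A \textit{diagram} is a finite set of variables together with a finite list of \textit{conditions}. A condition is a \textit{sum} $a+b=c+e$, a \textit{product} $ab=ce$, or a \textit{comparison} $(a,b)$, where $a,b,c,e$ are variables. A diagram has the following \textit{points} and \textit{lines}.

(1) Every variable $a$ gives a point $P_a$.

(2) Every comparison $(a,b)$ gives one line, which has \textit{slope} $b$.

(3) Every sum and every product gives four points $Q_0,Q_1,Q_2,Q_3$, called \textit{vertices}, and six lines $Q_iQ_j$, called \textit{sides}. The sides $Q_0Q_2$, $Q_1Q_3$, $Q_0Q_3$, $Q_1Q_2$ have slopes $a$, $b$, $c$, $e$, respectively. The side $Q_2Q_3$ is \textit{vertical}. The side $Q_0Q_1$ is vertical in a sum and \textit{horizontal} in a product.

A line given by a condition is \textit{related} to the vertices of this condition and to the points of its variables.
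\end{defn}

\begin{defn}\label{drawing}
Let $L>0$. A \textit{drawing modulo $t^L$} assigns a vector of $\Oo^3$ to every point and every line so that the following holds modulo $t^L$.

(D1) Up to unit factors, the points $P_a$ have the form $(1,*,0)$, the vertices $(*,*,1)$, the vertical lines $(1,0,*)$, the horizontal lines $(0,-1,*)$, and all other lines $(*,-1,*)$.

(D2) A line of slope $a$ has scalar product zero with $P_a$. A side $Q_iQ_j$ has scalar product zero with $Q_i$ and $Q_j$, and its scalar products with the other two vertices of its condition are units.

The \textit{value} of a variable $a$ is the second coordinate of $P_a$ divided by the first one. The drawing is \textit{exact} if it is a drawing modulo $t^L$ for all $L$.
\end{defn}

Whether given vectors form a drawing modulo $t^L$ depends only on the numbers $\min\{\deg x,L\}$, where $x$ runs over their coordinates and over the scalar products of related pairs. We use the same letter for a variable and for its value.

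\begin{lem}\label{read}
The values in a drawing modulo $t^L$ satisfy all sums and products modulo $t^L$. For a comparison $(a,b)$, the scalar product of its line with $P_a$ is congruent to $b-a$ times a unit.
\end{lem}

\begin{proof}
We work modulo $t^L$ and normalize the vectors as in (D1). By (D2), a line of slope $b$ has the form $(b,-1,*)$, which proves the second claim.

Consider a sum or a product, and write $Q_i=(\xi_i,\eta_i,1)$. A side $Q_iQ_j$ of slope $a$ gives $\eta_i-\eta_j=a(\xi_i-\xi_j)$. A vertical side gives $\xi_i=\xi_j$, and a horizontal one gives $\eta_i=\eta_j$. In particular, $\xi_2=\xi_3$.

In a sum, we also have $\xi_0=\xi_1$, so
$$(a+b)(\xi_2-\xi_0)=\eta_2+\eta_3-\eta_0-\eta_1=(c+e)(\xi_2-\xi_0).$$
The scalar product of $Q_2$ and $Q_0Q_1$ is the unit $\xi_2-\xi_0$, which can be cancelled.

In a product, we have $\eta_0=\eta_1$. The same scalar product shows that $\eta_2-\eta_0=a(\xi_2-\xi_0)=e(\xi_2-\xi_1)$ is a unit. Hence $\xi_2-\xi_0$ and $\xi_2-\xi_1$ are units. It remains to cancel them in
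$$ab(\xi_2-\xi_0)(\xi_2-\xi_1)=(\eta_2-\eta_0)(\eta_3-\eta_0)=ce(\xi_2-\xi_0)(\xi_2-\xi_1).\qedhere$$
\end{proof}

\begin{lem}\label{draw}
Let the variables of a diagram be given values, each zero or a unit, that satisfy all sums and products. Assume that $a-c$ and $a-e$ are units in every sum and product, and that all values occurring in products are units. Then there is an exact drawing with the following properties.

(1) We have $P_a=(1,a,0)$. A line of slope $b$, a vertical line, and a horizontal line are $(b,-1,*)$, $(1,0,*)$, and $(0,-1,*)$, respectively, where every $*$ is a unit.

(2) All coordinates of the vertices are units. The scalar product of a vertex and a line is a unit unless (D2) requires it to vanish.
\end{lem}

\begin{proof}
We regard $(\xi,\eta,1)$ as the point $(\xi,\eta)$ of the affine plane. As $Q_0,Q_1,Q_2,Q_3$ we take
$$(0,0),\ (0,a-e),\ (1,a),\ (1,c)\qquad\mbox{and}\qquad(-1,0),\ (-a/e,0),\ (0,a),\ (0,c)$$
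for a sum and for a product, respectively. In both cases, the sides have the required directions, and no three of the four residue points are collinear. For a comparison $(a,b)$, we take the line $(b,-1,0)$.

Now we translate the vertices and lines of each condition by a generic vector of $\C^2$, chosen independently for different conditions. This preserves the scalar products within each condition. It turns into units the coordinates of the vertices, the third coordinates of the lines, and the scalar products of vertices and lines that come from different conditions.
\end{proof}

In this drawing, the scalar products of $P_a$ with the lines are $b-a$, $1$, and $-a$. So the only information displayed by the degrees of all coordinates and scalar products is the list of the numbers $\deg a$ and $\deg(a-b)$.

\subsection{Hiding the intermediate values}

\begin{defn}
A \textit{program} is a finite system of equations of the forms $z_i=1$, $z_i+z_j=z_l$, and $z_iz_j=z_l$, in which some unknowns are \textit{marked}. The indices need not be distinct. A solution over $\Kf$ is \textit{regular} if all $z_i$ are units and $0<\deg(z_i-1)<\infty$ for all marked $z_i$.
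\end{defn}

We associate a diagram with a program. It has two variables named $\mathbf0$ and $\mathbf1$, and two variables $g_i,h_i$ for each unknown $z_i$. The difference $g_i-h_i$ will represent $z_i$. All other variables below are new for each equation.

(P1) An equation $z_i=1$ gives the sum $g_i+\mathbf0=h_i+\mathbf1$.

(P2) An equation $z_i+z_j=z_l$ gives the sums
$$p'+h_i=p+g_i,\qquad p''+h_j=p'+g_j,\qquad p''+h_l=p+g_l.$$

(P3) An equation $z_iz_j=z_l$ gives the conditions
$$p'+h_i=p+g_i,\qquad q'+h_j=q+g_j,$$
$$m_1\mathbf1=pq,\qquad m_2\mathbf1=p'q,\qquad m_3\mathbf1=pq',\qquad m_4\mathbf1=p'q',$$
$$m_5+m_1=m_2+m_3,\qquad m_5+g_l=m_4+h_l.$$

(P4) A marked unknown $z_i$ gives a new variable $e_i$, the sum $e_i+\mathbf0=h_i+\mathbf1$, and the comparison $(g_i,e_i)$.

\begin{lem}\label{decode}
In a drawing of this diagram modulo $t^L$, let the value of $\mathbf0$ be congruent to zero, and let the value of $\mathbf1$ be a unit $\kappa$. Then the elements $z_i=(g_i-h_i)/\kappa$ solve the program modulo $t^L$. For a marked $z_i$, the element $z_i-1$ is congruent to a unit times the scalar product of $P_{g_i}$ with the line of the comparison $(g_i,e_i)$.
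\end{lem}

\begin{proof}
We apply Lemma~\ref{read}. Sums and products are homogeneous, so we can divide all values by $\kappa$. Then (P1), (P2), and (P4) are clear, and (P3) gives $z_l\equiv m_4-m_5\equiv(p'-p)(q'-q)\equiv z_iz_j$.
\end{proof}

Conversely, let a regular solution be given. We assign $0$ and $1$ to $\mathbf0$ and $\mathbf1$, and we assign generic complex numbers to all variables $h_i$, $p$, $q$. We set $g_i=h_i+z_i$. The conditions then determine the remaining values. We call this a \textit{generic assignment}.

\begin{lem}\label{hide}
In a generic assignment, the values of all variables except $\mathbf0$ are units. The difference of the values of two distinct variables is a unit, with the exception of $g_i-e_i=z_i-1$ for marked $z_i$. The assumptions of Lemma~\ref{draw} are satisfied.
\end{lem}

\begin{proof}
The residues of $h_i$ and $g_i$ are $h_i$ and $h_i+\bar z_i$. The new variables of (P2) have residues $p$, $p+\bar z_i$, $p+\bar z_i+\bar z_j$. Those of (P3) have residues $p$, $p+\bar z_i$, $q$, $q+\bar z_j$, and
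$$pq,\quad pq+\bar z_iq,\quad pq+\bar z_jp,\quad pq+\bar z_iq+\bar z_jp+\bar z_l,\quad pq+\bar z_iq+\bar z_jp.$$
All $\bar z_i$ are nonzero, so these are pairwise distinct nonconstant polynomials in the generic parameters. The value $e_i=h_i+1$ has the same residue as $g_i$. Finally, no sum or product contains both $g_i$ and $e_i$, no product contains $\mathbf0$, and the first variable of every sum and product differs from the third and the fourth.
\end{proof}

\subsection{The section}

\begin{proof}[Proof of Theorem~\ref{univ}]
1. If $\Tr(I)$ contains no positive vector, we take the $4$-by-$4$ matrix with $0$ on the diagonal and $L$ elsewhere. So we assume that it contains one.

2. Let $f_1,\ldots,f_m$ be generators of $I$ with integer coefficients. We substitute $x_i=z_i-1$ and write $f_j=f_j^+(z)-f_j^-(z)$, where $f_j^\pm$ are nonzero polynomials with nonnegative integer coefficients. Consider a program with marked unknowns $z_1,\ldots,z_s$ that computes all $f_j^\pm$ from these unknowns and $1$ by additions and multiplications, and that contains the equations $f_j^+\cdot1=f_j^-$. A zero $x$ of $I$ with positive finite degrees gives a regular solution, because the residues of all unknowns are then positive integers.

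3. For such a zero, let $w=\deg x$. We take a generic assignment and the drawing of Lemma~\ref{draw}. Let the rows of $X$ be its points and the columns of $Y$ its lines, and set $F=F(X,Y)$. By Lemmas~\ref{draw} and~\ref{hide}, the matrix $\deg F$ has the entry $w_i$ where $P_{g_i}$ meets a line of slope $e_i$ and where $P_{e_i}$ meets a line of slope $g_i$. Every other entry is $0$ or $\infty$, in a pattern that does not depend on $x$. We define $A(w,L)$ by writing $L$ in place of $\infty$. We let $C\geq1$ bound the degree of some tropical basis of $I$.

4. Let $w\in\Tr(I)$ be positive, and let $L>C\max_iw_i$. Theorem~\ref{fund} gives a zero $x$ and hence a matrix $F$ as in item 3. The least degree in every column of $F$ is $0$. So for a generic complex matrix $U$, the matrix $F+t^LUF$ is a lift of $A(w,L)$ of rank at most three.

5. Conversely, let $\left(\begin{smallmatrix}P&Y'\\X'&Z'\end{smallmatrix}\right)$ be a lift of $A(w,L)$ of rank at most three. Modulo $t^L$, the block $P$ is a diagonal matrix $\Delta$ with units on the diagonal. Hence $P$ is invertible over $\Oo$, and
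$$Z'=X'P^{-1}Y'\equiv X'\Delta^{-1}Y'\pmod{t^L}.$$
So the rows of $X'\Delta^{-1}$ and the columns of $Y'$ form a drawing modulo $t^L$. In this drawing, the value of $\mathbf0$ is congruent to zero and the value of $\mathbf1$ is a unit. Since $w_i<L$, Lemma~\ref{decode} gives $x'\in\Oo^s$ such that $\deg x'=w$ and $f_j(x')\equiv0$ for all $j$.

6. Let $\varphi$ belong to the tropical basis from item 3. By item 5, we have $\deg\varphi(x')\geq L$. Every term of $\varphi$ takes at $x'$ a value of degree at most $C\max_iw_i<L$. Hence $\ini_w\varphi$ is not a monomial, and we get $w\in\Tr(I)$.
\end{proof}

\section{The construction of witnesses}

We give two constructions. The first one is needed when $r$ is close to $\min\{d,n\}$. The second one covers all other cases.

\subsection{Corank two}

\begin{thr}\label{corank}
For every $N\geq1$, there is a $(9N+3,2^N)$-witness of size $(9N+4)$-by-$(11N+3)$.
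\end{thr}

\begin{proof}
1. Set $\rho_s=t^{2^s}$ and $M=2^N$. Let $v_1,v_2$ be a basis of $\Kf^2$. We define $b_s=\rho_sv_2$ for $0\leq s\leq N$ and $a_s=\rho_sv_1$ for $0\leq s<N$. For $0\leq s<N$, we also define
\begin{equation}\label{rel1}
v_3=v_1+v_2,\qquad c_s=a_s+b_s,\qquad e_s=v_1+b_s,\qquad f_s=a_s+b_{s+1}.
\end{equation}
Each of the pairs $(x,y)=(a_s,v_1)$, $(b_s,v_2)$, $(c_s,v_3)$, $(f_s,e_s)$ with $0\leq s<N$ satisfies $x=\rho_sy$. For each of these $4N$ pairs, we introduce one more vector $g$, which satisfies
\begin{equation}\label{rel2}
g=x+y,\qquad g=(1+\rho_s)y.
\end{equation}
Finally, we have
\begin{equation}\label{rel3}
b_0=tv_2,\qquad b_N=t^Mv_2.
\end{equation}

2. We have listed $9N+4$ vectors and $11N+3$ linear relations. Let $F$ be the matrix whose rows correspond to the vectors and whose columns hold the coefficients of the relations. The vectors span $\Kf^2$, so the rank of $F$ is at most $9N+2$. All nonzero coefficients in~(\ref{rel1}) and~(\ref{rel2}) are units. Hence $A=\deg F$ has one entry $1$, one entry $M$, and all other entries in $\{0,\infty\}$.

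3. Assume that $A^\varepsilon$ has a lift of rank at most $9N+2$, where $\varepsilon>0$. Its left kernel has dimension at least two. So there are vectors that span $\Kf^2$, for which we keep the same names, and that satisfy the same relations with different coefficients. These coefficients have the same degrees as before, except that $M$ becomes $M+\varepsilon$. By~(\ref{rel2}), the vector $x$ is a multiple of $y$ in each of the $4N$ pairs. It follows that all the vectors lie in the span of $v_1,v_2$, so $v_1,v_2$ is a basis. We write $a_s=\alpha_sv_1$ and $b_s=\beta_sv_2$.

4. Since $c_s$ is a multiple of $v_3$, the relations~(\ref{rel1}) give $\deg\alpha_s=\deg\beta_s$. Since $f_s$ is a multiple of $e_s$, they give $\deg\beta_{s+1}=\deg\alpha_s+\deg\beta_s$. Thus $\deg\beta_N=M\deg\beta_0$. But~(\ref{rel3}) gives $\deg\beta_0=1$ and $\deg\beta_N=M+\varepsilon$, a contradiction.
\end{proof}

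\subsection{Many drawings in one matrix}

A drawing with $O(N)$ points and lines can perform $N$ squarings. We now place $B$ such drawings in the same $O(N+B)$ rows and columns, and we connect them in series.

\begin{thr}\label{pack}
There is an absolute integer $H\geq1$ such that, for all $N,B\geq1$, there is a $(3B+1,2^{NB})$-witness with at most $3B+HN+6$ rows and at most $3B+HN+(2H+8)B$ columns.
\end{thr}

\begin{proof}
We set $M=2^{NB}$, and we fix $\omega\in\Gamma$ with $\omega>M+1$.

1. \textit{Cells.} Consider the program
$$o=1,\quad y_1=z\cdot z,\quad y_2=y_1+o,\quad y_3=y_2+o,\quad y_4=z^++z,\quad y_4+z=y_3.$$
It says that $z^+-1=(z-1)^2$. We take $NB$ copies of it, and we call their diagrams \textit{cells}. Every cell has its own variables, including $\mathbf0$ and $\mathbf1$. The only marked unknowns are $z$ in the first copy and $z^+$ in the last one. We write $g,h$ and $g^+,h^+$ for the variables that represent $z$ and $z^+$. The triple $(\mathbf1,g,h)$ is the \textit{input} of a cell, and $(\mathbf1,g^+,h^+)$ is its \textit{output}.

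The $m$th copy has the regular solution with $z=1+t^{2^{m-1}}$. We choose generic assignments in all cells. Their parameters are independent, except that $h^+$ in each cell equals $h$ in the next one. Then the output of each cell has the same values as the input of the next one. By the list of residues in the proof of Lemma~\ref{hide}, any two values are equal or differ by a unit. The only exceptions are the two marked pairs, whose differences are $t$ and $t^M$.

2. \textit{Blocks.} We split the sequence of cells into $B$ consecutive blocks of $N$ cells. The diagram $\D_\beta$ consists of the cells of the $\beta$th block and the following additions.

(i) The output of every cell but the last is joined to the input of the next cell by three comparisons.

(ii) If $\beta<B$, there are three new \textit{exit} variables, joined by three comparisons to the output of the last cell.

(iii) If $\beta>1$, there are three new \textit{entry} variables, joined by three comparisons to the input of the first cell.

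The variables in each of these comparisons get equal values. Lemma~\ref{draw} gives an exact drawing of $\D_\beta$. All its coordinates are zero or units, and the degrees of all scalar products of its points and lines lie in $\{0,1,M,\infty\}$.

The points and lines of the $s$th cell of a block are said to have \textit{level} $s$, and so are the lines that join this cell to the next one. There are at most $H$ points and at most $H$ lines of each level, where $H$ is an absolute constant. A line of level $s$ is related only to points of levels $s$ and $s+1$.

3. \textit{The matrices $X$ and $Y$.} The rows of $X$ and the columns of $Y$ have $3B$ coordinates, which we split into $B$ \textit{slots} of three coordinates. The drawing of $\D_\beta$ is written in slot $\beta$, as follows.

The matrix $X$ has groups of $H$ rows numbered by $i=1,\ldots,N$, and two extra triples of rows. The points of level $i$ are written in distinct rows of group $i$ and multiplied by $t^{\omega u_\beta(i)}$, where
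$$u_\beta(i)=-2\beta i.$$
The three exit points of $\D_\beta$ and the three entry points of $\D_{\beta+1}$ are written, in matching order, in the first extra triple if $\beta$ is odd and in the second one if $\beta$ is even.

The matrix $Y$ has groups of $H$ columns numbered by $j=1-2B,\ldots,N-2$. The lines of level $s$ are written in distinct columns of group $j=s-2\beta$ and multiplied by $t^{\omega v_\beta(j)}$, where
$$v_\beta(j)=2\beta^2+\beta+2\beta j.$$
Each line from (ii) and (iii) gets an extra column of its own. For each $\beta<B$, we add two \textit{link} columns. The first has $(1,0,0)$ in slot $\beta$ and $(-1,0,0)$ in slot $\beta+1$. The second has $(0,1,0)$ and $(0,-1,0)$ in the same slots.

All remaining slots are zero, and we delete the zero rows of $X$ and the zero columns of $Y$. For extra rows, extra columns, and link columns, we put $u_\beta=0$ and $v_\beta=0$.

Finally, we multiply every point and every line by a generic complex number. These numbers are independent, except that an exit point and the matching entry point get the same number. The matrix $F=F(X,Y)$ has rank $3B$ and the size required by the theorem. We set $A=\deg F$.

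4. \textit{The entries of $A$.} An entry of $XY$ is a sum of $B$ terms, one for each slot. The degree of each nonzero term lies in $\omega\Z+\{0,1,M\}$. Where the link columns for $\beta$ meet the three rows holding the exit points of $\D_\beta$, the two nonzero or zero terms in slots $\beta$ and $\beta+1$ are opposite, and the entry vanishes. In every other entry, the nonzero terms carry distinct monomials in the generic multipliers, so their leading coefficients do not cancel. The degrees of the nonzero entries of $X$ and $Y$ lie in $\omega\Z$. Thus the entries of $A$ are as required by Definition~\ref{witness}.

5. \textit{Related pairs are visible.} Consider a related pair of $\D_\beta$ and the entry of $XY$ where its row and column meet. If the line is in an extra column, only slot $\beta$ contributes to this entry. Otherwise the row is in a group $i$ and the column is in a group $j$ with $i-j\in\{2\beta,2\beta+1\}$. For every integer $\beta'\neq\beta$, we then have
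$$u_{\beta'}(i)+v_{\beta'}(j)-u_\beta(i)-v_\beta(j)=(\beta'-\beta)\bigl(2(\beta'-\beta)\pm1\bigr)\geq1.$$
In both cases, the entry divided by $t^{\omega(u_\beta+v_\beta)}$ is congruent modulo $t^\omega$ to the scalar product of the pair.

6. \textit{A lift of $A^\varepsilon$ gives drawings.} Let $0<\varepsilon<1$, and assume that $\left(\begin{smallmatrix}\Delta&Y'\\X'&Z'\end{smallmatrix}\right)$ is a lift of $A^\varepsilon$ of rank at most $3B$. Then $\Delta$ is a diagonal matrix with units on the diagonal, and
$$Z'=(X'\Delta^{-1})Y',\qquad\deg(X'\Delta^{-1})=\deg X,\qquad\deg Y'=\deg Y.$$
We divide the slots of $X'\Delta^{-1}$ and $Y'$ by the powers of $t$ used in item 3. This gives new vectors in $\Oo^3$ for all points and lines, whose coordinates have the same degrees as before. The congruence of item 5 holds for $Z'$ and the new vectors as well. Hence, if the scalar product of a related pair had degree $0$, $1$, $M$, or $\infty$, then it now has degree $0$, $1$, $M+\varepsilon$, or at least $\omega$, respectively. So the new vectors form a drawing of every $\D_\beta$ modulo $t^\omega$.

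7. \textit{The contradiction.} We consider the values in these drawings, and all congruences below are modulo $t^\omega$. By Lemma~\ref{decode}, the $m$th cell gives elements $\zeta_m=(g-h)/\mathbf1$ and $\zeta_m^+=(g^+-h^+)/\mathbf1$ with
$$\zeta_m^+-1\equiv(\zeta_m-1)^2,\qquad\deg(\zeta_1-1)=1,\qquad\deg(\zeta^+_{NB}-1)=M+\varepsilon.$$
By Lemma~\ref{read}, the two variables in each comparison from (i)--(iii) have congruent values.

The six zero entries found in item 4 are zero in $Z'$ too. The first link column shows that the first coordinates of the three entry points of $\D_{\beta+1}$ are those of the three exit points of $\D_\beta$ times a common unit. The second link column shows the same for the second coordinates. So the three entry values are the three exit values times a common unit.

Therefore $\zeta_{m+1}\equiv\zeta_m^+$ for all $m<NB$, both inside a block and between blocks. We get $\zeta^+_{NB}-1\equiv(\zeta_1-1)^M$. The two sides have degrees $M+\varepsilon$ and $M$, both less than $\omega$. This contradiction shows that $\Kap(A^\varepsilon)>3B$.
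\end{proof}

\section{The main result}

We need one classical fact. The ideal $I_r^{dn}$ is prime, and the degree $\delta$ of its variety is given by Giambelli's formula, see~\cite{HT}. By MacMahon's formula, $\delta$ is the number of plane partitions in a box with sides $r-1$, $d-r+1$, $n-r+1$.

\begin{proof}[Proof of Theorem~\ref{main}]
1. We start with the upper bound. A plane partition in an $a\times b\times c$ box is a chain of $a$ Young diagrams in a $b\times c$ rectangle. Hence
$$\delta\leq\binom{b+c}{b}^a\leq(6c/b)^{ab}.$$
Since $a\geq2$ and $(6c/b)^b\geq6c$, we also have $dn\leq4c^2\leq(6c/b)^{ab}$. Lemma~\ref{upper} now gives $\tau(d,n,r)\leq dn\delta\leq(6c/b)^{2ab}$.

2. For the lower bound, we assume $d\leq n$ and set $k=r-1$. Then $k\geq3$ and $n-k\geq d-k\geq2$. Writing $\mu=\min\{k,n-k\}$, we have $ab=(d-k)\mu$. We set $H_0=4H+16$, where $H$ is the constant of Theorem~\ref{pack}, and $\gamma=1/(4H_0^2)$.

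3. Assume that $d-k\geq H_0$. We take
$$N=\left\lfloor\frac{d-k}{H_0}\right\rfloor,\qquad B=\min\left\{\left\lfloor\frac k3\right\rfloor,\left\lfloor\frac{n-k}{H_0}\right\rfloor\right\}.$$
Then $3B\leq k$, $HN+6\leq d-k$, and $HN+(2H+8)B\leq n-k$. By Theorem~\ref{pack} and Lemma~\ref{pad}, there is a $d$-by-$n$ $(r,2^{NB})$-witness. Since $N\geq(d-k)/(2H_0)$ and $B\geq\mu/(2H_0)$, we have $NB\geq\gamma ab$. It remains to apply Lemma~\ref{criterion}.

4. Assume that $d-k<H_0$ and $\mu\geq11$. We take $N=\lfloor\mu/11\rfloor$, so that $9N+2\leq k$ and $2N+1\leq n-k$. By Theorem~\ref{corank} and Lemma~\ref{pad}, there is a $d$-by-$n$ $(r,2^N)$-witness. Here $N\geq\mu/22\geq ab/(22H_0)\geq\gamma ab$, and Lemma~\ref{criterion} applies again.

5. In the remaining case, we have $ab<11H_0$. Then $2^{\gamma ab}<2$, while every generating set of $I_r^{dn}$ has degree at least $r$.
\end{proof}

Thus the second part of Question~\ref{que} has a negative answer for every fixed $r\geq4$, and also for the submaximal minors of $d$-by-$2d$ matrices as $d$ grows. The first part is answered up to a constant factor in the exponent when $c=O(b)$, and up to a logarithmic factor in the exponent in general.

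\begin{thebibliography}{99}

\bibitem{BZ} D. Bernstein, A. Zelevinsky, Combinatorics of maximal minors, \textit{J. Algebraic Combin.} 2 (1993) 111--121.

\bibitem{BJSST} T. Bogart, A. Jensen, D. Speyer, B. Sturmfels, R. Thomas, Computing tropical varieties, \textit{J. Symbolic Comput.} 42 (2007) 54--73.

\bibitem{CJR} M. Chan, A. Jensen, E. Rubei, The $4\times4$ minors of a $5\times n$ matrix are a tropical basis, \textit{Linear Algebra Appl.} 435 (2011) 1598--1611.

\bibitem{DSS} M. Develin, F. Santos, B. Sturmfels, On the rank of a tropical matrix, in \textit{Combinatorial and Computational Geometry}, MSRI Publ. 52, Cambridge Univ. Press, 2005, 213--242.

\bibitem{Dr} J. Draisma, A tropical approach to secant dimensions, \textit{J. Pure Appl. Algebra} 212 (2008) 349--363.

\bibitem{GPS} J. E. Goodman, R. Pollack, B. Sturmfels, Coordinate representation of order types requires exponential storage, in \textit{Proc. 21st ACM Symposium on Theory of Computing}, 1989, 405--410.

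\bibitem{HJJS} S. Herrmann, A. Jensen, M. Joswig, B. Sturmfels, How to draw tropical planes, \textit{Electron. J. Combin.} 16(2) (2009) R6.

\bibitem{HT} J. Herzog, N. V. Trung, Gr\"obner bases and multiplicity of determinantal and Pfaffian ideals, \textit{Adv. Math.} 96 (1992) 1--37.

\bibitem{JS} M. Joswig, B. Schr\"oter, The degree of a tropical basis, \textit{Proc. Amer. Math. Soc.} 146 (2018) 961--970.

\bibitem{KR} K. H. Kim, F. W. Roush, Kapranov rank vs. tropical rank, \textit{Proc. Amer. Math. Soc.} 134 (2006) 2487--2494.

\bibitem{MS} D. Maclagan, B. Sturmfels, \textit{Introduction to Tropical Geometry}, Grad. Stud. Math. 161, Amer. Math. Soc., 2015.

\bibitem{Mn} N. E. Mn\"ev, The universality theorems on the classification problem of configuration varieties and convex polytopes varieties, in \textit{Topology and Geometry: Rohlin Seminar}, Lecture Notes in Math. 1346, Springer, 1988, 527--543.

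\bibitem{Sh} Ya. Shitov, When do the $r$-by-$r$ minors of a matrix form a tropical basis?, \textit{J. Combin. Theory Ser. A} 120 (2013) 1166--1201.

\bibitem{St} B. Sturmfels, \textit{Gr\"obner Bases and Convex Polytopes}, Univ. Lecture Ser. 8, Amer. Math. Soc., 1996.

\end{thebibliography}

\end{document}
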